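# The energy scaling behaviour of higher order laminates in geometrically nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove scaling laws for singularly perturbed multi-well energies in three dimensions with full $SO(3)$ invariance and Dirichlet data of arbitrary lamination order. The wells combine a simple shear with a stretch normal to the plane of shear. For data of order $\ell$ involving $k$ degenerate laminations, we obtain matching upper and lower bounds in every Lipschitz domain, uniformly in the size $\delta$ of the transformation strain. The exponent $2p/(2p+2\ell-k)$, found by Machill and Rüland in linearized elasticity, is the correct one for $\epsilon\ge\delta^{2p+2\ell-k}$. If $k\ge2$, it fails below this threshold for every $\delta>0$: all degenerate laminations but one drop out of the exponent. For data of infinite order, including a frame-indifferent Tartar square, the energy lies between two functions of the form $\exp(-c|\log\epsilon|^{1/2})$.

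## 1. Introduction

A shape-memory alloy accommodates an imposed deformation by mixing its variants of martensite on fine scales. Often one layering does not suffice, and layers form within layers. If interfaces carry a small energy $\epsilon$, the decay of the minimal energy as $\epsilon\to0$ measures the cost of this hierarchy.

When invariance under rotations is dropped, this decay is known for examples of every lamination order [16]. Machill and Rüland [13] included infinitesimal rotations. For a family of wells whose dimension grows with the order, they proved the lower bound $c\epsilon^{2p/(2p+2\ell-k)}$. Here $\ell$ is the order of the datum and $k$ counts the laminations with only one compatibility direction. They expect this bound to be sharp, and verified this for one datum of second order.

The physical gauge group is $SO(3)$. For it, the passage to second order data is named as a goal in [8, Section 1.3]. The present article treats all orders for a class of three-dimensional wells, and determines when the linearized theory predicts the correct exponent.

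### 1.1. The problem

Let $\Omega\subset\mathbb R^3$ be a bounded Lipschitz domain. For $z=(a,b)\in\mathbb R\times(-1,\infty)$ and $\delta\in(0,1]$, set
$$
M(z):=a\,e_1\otimes e_2+b\,e_3\otimes e_3,\qquad A(z):=I+\delta M(z).
$$
A finite set $Z\subset\mathbb R\times(-1,\infty)$ defines the wells $SO(3)A(z)$, $z\in Z$. The boundary datum is $F:=A(\bar z)$ with $\bar z=(\bar a,\bar b)$ in the convex hull of $Z$. We consider
$$
E_{\rm el}(u,\chi):=\delta^{-p}\int_\Omega \operatorname{dist}^p\big(\nabla u,SO(3)A(\chi)\big)\,dx,\qquad
E(\epsilon,\delta):=\inf\big\{E_{\rm el}(u,\chi)+\epsilon|D\chi|(\Omega)\big\}.
$$
The infimum is taken over $u\in Fx+W_0^{1,p}(\Omega;\mathbb R^3)$ and $\chi\in BV(\Omega;Z)$. The linearized energy $E(\epsilon,0)$ is defined in the same way, with elastic part $\int_\Omega|\operatorname{sym}(\nabla v-M(\chi))|^p\,dx$ and $v\in M(\bar z)x+W_0^{1,p}(\Omega;\mathbb R^3)$.

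Two distinct wells are compatible exactly if they share a coordinate (Section 2.1). A vertical pair, with equal $a$, has one compatibility direction and is called *degenerate*, or of type 1. A horizontal pair, with equal $b$, has two and is of type 2.

For $Y\subset\mathbb R^2$, let $L_1Y$ and $L_2Y$ be the unions of all vertical, respectively horizontal, segments with endpoints in $Y$. Single points count as segments. Put
$$
Z^{(0)}:=Z,\qquad Z^{(n)}:=L_1Z^{(n-1)}\cup L_2Z^{(n-1)}.
$$
The datum has *order* $\ell$ if $\bar z\in Z^{(\ell)}\setminus Z^{(\ell-1)}$. For $\delta=0$ this is the lamination order of [13].

### 1.2. Main result for data of finite order

We assume one of the following conditions.

- **(S1)** $Z$ contains no horizontal pair. Equivalently, the wells have distinct determinants.
- **(S2)** $Z$ contains exactly one compatible pair. This pair is horizontal, and one of its members minimizes both coordinates on $Z$.

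Set $f(1):=1$ under (S1), $f(1):=2$ under (S2), and $f(n+1):=3-f(n)$. Since $L_1$ and $L_2$ are idempotent, $Z^{(n)}=L_{f(n)}Z^{(n-1)}$. For a datum of order $\ell\ge1$, define
$$
k:=\#\{n\le\ell:f(n)=1\},\qquad m:=2\ell-k,\qquad q:=\max\{k-1,0\}.
$$

**Theorem 1.1 (Data of finite order).** *Let $p\in[2,\infty)$, let $Z$ satisfy (S1) or (S2), and let $\bar z$ have order $\ell\ge1$. There are $c,C>0$, depending only on $Z,\bar z,\Omega,p$, such that for all $\epsilon\in(0,1)$ and $\delta\in[0,1]$*
$$
c\,\mathcal E\le E(\epsilon,\delta)\le C\,\mathcal E,\qquad
\mathcal E:=\min\Big\{\epsilon^{\frac{2p}{2p+m}},\ (\epsilon\delta^{-q})^{\frac{2p}{2p+m-q}}\Big\}.
$$
*For $\delta=0$ the second entry is omitted. For $p\in[1,2)$ and $\delta>0$ the same bounds hold, with $c$ depending also on $\delta$.*

The upper bound is attained by bi-Lipschitz, orientation preserving deformations. Every order occurs under each of (S1) and (S2), see Appendix A.2. We discuss three consequences.

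*Three wells and a second order datum.* In a rotated frame, $\operatorname{sym}M(z)=\operatorname{diag}(a/2,-a/2,b)$. The sets $K_{2,12}$ and $K_{2,21}$ of [13] correspond to $Z=\{(0,0),(0,1),(2,\frac12)\}$ and $Z=\{(0,0),(2,0),(1,1)\}$. For second order data, both have energy $\sim\epsilon^{2p/(2p+3)}$, in the linearized and in the nonlinear theory. This upper bound was known for $\delta=0$ and one datum of the first set, in a rotated cube and for $p\le3$ [13, Theorem 1.4].

*Four wells and a third order datum.* For $Z=\{(0,0),(0,3),(3,2),(2,5)\}$, $\bar z=(2,4)$ and $p=2$,
$$
E(\epsilon,\delta)\sim\min\{\epsilon^{1/2},(\epsilon/\delta)^{4/7}\}.
$$
The linearized law $\epsilon^{1/2}$ ceases to hold at $\epsilon\sim\delta^8$.

*Higher order data.* For $\delta=0$, the formula $\epsilon^{2p/(2p+2(\ell-k)+k)}$ of [13] is sharp for our wells at every order. For fixed $\delta>0$ and $k\ge1$, it is replaced by
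$$
E(\epsilon,\delta)\sim\epsilon^{\frac{2p}{2p+2(\ell-k)+1}}\qquad(\epsilon\to0).
$$

### 1.3. Main result for data of infinite order

Neither (S1) nor (S2) is needed here.

**Theorem 1.2 (Data of infinite order).** *Let $p\in[2,\infty)$ and $\bar z\notin\bigcup_nZ^{(n)}$. Suppose that $\bar z$ belongs to a finite set $Y\supset Z$ in which every point of $Y\setminus Z$ lies strictly between two points of $Y$ on a horizontal or vertical line. Then there are $c,C>0$ such that for all $\epsilon\in(0,1)$ and $\delta\in[0,1]$*
$$
c\exp\big(-C|\log\epsilon|^{1/2}\big)\le E(\epsilon,\delta)\le C\exp\big(-c|\log\epsilon|^{1/2}\big).
$$
*For $p\in[1,2)$ and $\delta>0$ the same holds with constants depending on $\delta$.*

An example is $Z=\frac14\{\pm(1,3),\pm(3,-1)\}$ with $\bar z\in[-\frac14,\frac14]^2$, where one takes $Y=Z\cup(\{\pm\frac14,\bar a\}\times\{\pm\frac14,\bar b\})$. These are four pairwise incompatible $SO(3)$-invariant wells that form a Tartar square.

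### 1.4. Some remarks on the effect of the nonlinear gauge

Suppose that strain errors of size $\delta\kappa^2$ are tolerated. In the linearized theory, the ratio of width to length of a laminate can then be $\kappa$ for type 1, but only $\kappa^2$ for type 2.

The nonlinear theory has an additional mechanism. If $X_1-X_0=c\otimes n$ and $X=(1-\lambda)X_0+\lambda X_1$, then
$$
X^TX=(1-\lambda)X_0^TX_0+\lambda X_1^TX_1-\lambda(1-\lambda)|c|^2\,n\otimes n.
$$
Tilting the normal of a degenerate laminate by an angle $\kappa$ costs only a strain $\delta\kappa^2$. Through the last term, however, it produces an average shear $\delta^2\kappa$. This shear can absorb the error of the next coarser laminate, whose ratio improves from $\kappa^2$ to
$$
\tau:=\kappa(\kappa+\delta).
$$
The improvement is available exactly at the $q$ levels that lie between two degenerate ones. Accordingly, for $1\le n\le\ell$ we set
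$$
\mu_n:=\begin{cases}\kappa,&f(n)=1,\\ \kappa^2,&f(n)=2,\ n\in\{1,\ell\},\\ \tau,&f(n)=2,\ 1<n<\ell,\end{cases}
\qquad \mathcal P_n(\kappa):=\frac1{\mu_1\cdots\mu_n}.
\tag{1.1}
$$
Then $\mathcal P_\ell(\kappa)=\kappa^{q-m}(\kappa+\delta)^{-q}$, and hence
$$
\inf_{0<\kappa\le1}\big(\kappa^{2p}+\epsilon\,\mathcal P_\ell(\kappa)\big)\sim\mathcal E.
\tag{1.2}
$$
We show that elastic energy $\kappa^{2p}$ requires, and can be achieved with, interfacial area of order $\mathcal P_\ell(\kappa)$.

### 1.5. Relation to the literature

Branching constructions go back to Kohn and Müller [9]. Chan and Conti [4] proved the laws $\epsilon^{2/3}$ and $\epsilon^{4/5}$ for two $SO(2)$-invariant wells, and we use their vectorial ansatz for degenerate laminates. Conti and Misiats [6] treat two linearized wells in general domains. Qualitative differences between the linear and nonlinear theories are discussed in [3].

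Without gauges, Lorent [10] and Hofmann, Machill and Rüland [8] obtained second order laws by real-space arguments. Rüland and Tribuzio [15, 16] treated higher and infinite order in Fourier space. Their idea of passing regularity back and forth between components of the phase indicator also underlies our proof.

For the Tartar square without gauges, the upper bound is due to Winter [18] and Chipot [5], and Machill [12] removed the loss in the lower bound of [15]. A linearized $T_3$-structure is studied in [19]. The control of rotations by minors follows Ball and James [2], see also [4, 11]. Grid envelopes as in Section 2.2 appear in [14].

To our knowledge, Theorems 1.1 and 1.2 are the first scaling laws with matching bounds for higher order data in a frame-indifferent model. We do not treat periodic data or the higher-dimensional wells of [13]. The exponent for data of finite order remains open when both (S1) and (S2) fail.

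### 1.6. Outline of the article

Section 2 collects the estimates for the lower bounds, which are proved in Section 3. Section 4 contains the constructions. In these sections $\delta>0$, and the case $\delta=0$ is deduced in the Appendix. Constants do not depend on $\epsilon,\kappa,\delta$, except for the dependence on $\delta$ in the lower bounds when $p<2$.

## 2. Preliminaries

### 2.1. Compatibility of wells

The matrix $A(z')A(z)^{-1}$ is the direct sum of a planar shear by $\delta(a'-a)$ and the number $t=(1+\delta b')/(1+\delta b)$. Its singular values are $s,1/s,t$, where $s=1$ if and only if $a=a'$.

By [1], two distinct wells are rank-one connected if and only if the middle singular value equals one. The normal is unique if and only if a second singular value equals one. This gives the classification in Section 1.1. For $\delta=0$, the same classification follows from [13, Lemma 2.2].

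### 2.2. A quantitative form of the lamination hull

Let $\mathcal G$ be the smallest product set containing $Z\cup\{\bar z\}$, and let $\mathcal R$ be its convex hull.

**Lemma 2.1.** *Let $f(n)\in\{1,2\}$ for $n\ge2$. There are functions $1\ge d_1\ge d_2\ge\dots\ge0$ on $\mathcal R$, and constants $C,\lambda_0>0$ depending only on $\mathcal G$, with the following properties.*

1. *Each $d_n$ is $C$-Lipschitz, and $d_1=0$ on $Z$.*
2. *For $n\ge2$, $d_n$ is convex along lines of type $f(n)$.*
3. *If $\bar z\notin L_{f(n)}\cdots L_{f(2)}Z$, then $d_n(\bar z)\ge\lambda_0^{\,n-1}$.*

*Proof.* On $\mathcal G$, let $d_1$ be the indicator function of $\mathcal G\setminus Z$. Let $d_n(z)$ be the minimum of $(1-\lambda)d_{n-1}(z^0)+\lambda d_{n-1}(z^1)$ over all ways of writing $z=(1-\lambda)z^0+\lambda z^1$ with $\lambda\in[0,1]$ and $z^0,z^1\in\mathcal G$ on the line of type $f(n)$ through $z$. This is the convex envelope along that line.

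For $z^0\ne z^1$, all nonzero weights are at least some $\lambda_0\in(0,1)$. By induction, the zeros of $d_n$ in $\mathcal G$ lie in $L_{f(n)}\cdots L_{f(2)}Z$, and its other values on $\mathcal G$ are at least $\lambda_0^{n-1}$. Extend $d_n$ by bilinear interpolation on each grid cell. This preserves the ordering and the convexity, and gives the Lipschitz bound. ∎

### 2.3. Exploiting the Dirichlet boundary conditions

For the rest of Section 2, let $(u,\chi)$ be admissible with $E_{\rm el}(u,\chi)\le\kappa^{2p}$, where $0<\kappa\le1$.

We use Lipschitz truncation in the following form, which follows from [7, Theorem 2.3] and the weak type estimate for the maximal function. For $w\in W_0^{1,1}(\Omega;\mathbb R^3)$ and $t>0$ there is $\tilde w\in W_0^{1,\infty}(\Omega;\mathbb R^3)$ with
$$
|\nabla\tilde w|\le Ct,\qquad |\{w\ne\tilde w\}|\le Ct^{-1}\int_{\{|\nabla w|>t\}}|\nabla w|\,dx.
$$
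We apply it to $w=u-Fx$, with $t$ a large fixed constant. On $\{|\nabla w|>t\}$ we have $|\nabla w|\le2\operatorname{dist}^p(\nabla u,SO(3)A(\chi))$. So we may assume that $|\nabla u|\le C$ and $E_{\rm el}\le C\kappa^{2p}$, with $\chi$ unchanged.

Extend $u$ by $Fx$ and $\chi$ by $\bar z$ to $\mathbb R^3$, and write
$$
v:=\delta^{-1}(u-x),\qquad \chi=(\alpha,\beta),\qquad P:=|D\chi|(\mathbb R^3)\le|D\chi|(\Omega)+C.
$$
We write $\nabla'=(\partial_1,\partial_2)$ and $\|\cdot\|_s$ for the norm of $L^s(\mathbb R^3)$.

**Lemma 2.2.** *We have*
$$
\|\partial_1v_1\|_1+\|\partial_3v_3-\beta\|_1+\|\partial_2v_1+\partial_1v_2-\alpha\|_1+\|\partial_3v_1+(1+\delta\beta)\partial_1v_3\|_1\le C\kappa^2,\tag{2.1}
$$
$$
\|\nabla'v_3\|_2+\|\partial_3v_1\|_2+\|\partial_3v_3-\beta\|_2\le C\kappa,\tag{2.2}
$$
$$
\|\partial_3v_i+\partial_iv_3\|_1\le C\tau\qquad(i=1,2),\tag{2.3}
$$
$$
\|\partial_1v_2\|_2+\|\partial_2v_1-\alpha\|_2\le C\kappa\delta^{-1/2},\qquad\|\partial_2v_2\|_1\le C(\kappa^2+\kappa\delta^{1/2}).\tag{2.4}
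$$
*All functions inside these norms vanish outside $\Omega$.*

*Proof.* Write $\nabla u=RA(\chi)+\delta G$ with an optimal rotation $R=I+\delta W$. Then
$$
\|G\|_1+\|G\|_2^2\le C\kappa^2.
$$
For $p\ge2$ this is Hölder's inequality. For $p<2$ we use $|G|\le C/\delta$, and this is the only place where a constant depends on $\delta$.

Consider the null Lagrangians
$$
N_1(X):=1-X_{11},\qquad N_2(X):=\det X-(\operatorname{cof}X)_{33}-X_{33}+1.
$$
Both vanish at $F$, so $\int_\Omega N_i(\nabla u)\,dx=0$. Since $A(z)e_1=e_1$ and $\operatorname{cof}A(z)\,e_3=e_3$,
$$
N_1(RA(\chi))=\tfrac12\delta^2|We_1|^2,\qquad N_2(RA(\chi))=\tfrac12(2+\delta\beta)\,\delta^2|We_3|^2.
$$
The first identity gives $\delta\|We_1\|_2^2\le2\|G\|_1$.

The derivative $DN_2$ vanishes at all rotations about $e_3$, and $R$ lies within $C\delta|We_3|$ of such a rotation. Hence
$$
|N_2(\nabla u)-N_2(RA(\chi))|\le C\delta^2(1+|We_3|+|G|)\,|G|.
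$$
Integration and Young's inequality give $\|We_3\|_2\le C\kappa$. The third row of $W$ obeys the same bound, because $|R^Te_3-e_3|=|Re_3-e_3|$.

From $Re_2=Re_3\times Re_1$ we now get $\delta\|W\|_2^2\le C\kappa^2$. As $W+W^T=-\delta W^TW$, it follows that $\|\operatorname{sym}W\|_1\le C\kappa^2$. All four estimates can be read off from $\nabla v=M(\chi)+WA(\chi)+G$, that is, from
$$
\partial_1v=We_1+Ge_1,\quad \partial_2v=\alpha e_1+We_2+\delta\alpha We_1+Ge_2,\quad \partial_3v=\beta e_3+(1+\delta\beta)We_3+Ge_3.\qquad∎
$$

### 2.4. The real-space approach

Let $\mathsf V_t\phi(x)$ and $\mathsf H_t\phi(x)$ be the averages of $\phi(x+y)$ over $y\in\{0\}^2\times[0,t]$ and $y\in[0,t]^2\times\{0\}$. Let $\operatorname{osc}_V(\phi,t)$ and $\operatorname{osc}_H(\phi,t)$ be the suprema of $\|\phi(\cdot+y)-\phi\|_1$ over the same sets of $y$.

The averages commute and do not increase these moduli. The moduli are subadditive in $t$, and they are at most $2tP$ for $\phi=\chi$.

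For Lipschitz functions $\phi,\Theta,J$, an index $i\in\{1,2\}$ and $l>0$, we have
$$
\operatorname{osc}_V(\phi,s)\le2\|\phi-\Theta\|_1+2l\|\partial_i\phi\|_1+s\|\partial_3\Theta+\partial_iJ\|_1+\frac{2s}{l}\|J\|_1.
\tag{2.5}
$$
Indeed, let $\bar\Theta$ be the average of $\Theta$ over segments of length $l$ in direction $e_i$. Then $\|\phi-\bar\Theta\|_1\le\|\phi-\Theta\|_1+l\|\partial_i\phi\|_1$ and $\|\partial_3\bar\Theta\|_1\le\|\partial_3\Theta+\partial_iJ\|_1+2\|J\|_1/l$.

From now on, $\sigma\in(0,1]$ is a parameter with $\kappa\le\sigma^2$. Constants do not depend on $\sigma$.

**Lemma 2.3 (Propagation of averages).** *For every $r>0$,*
$$
\operatorname{osc}_H(\mathsf V_r\beta,\sigma r/\kappa)+\operatorname{osc}_V(\mathsf H_r\alpha,\sigma r/\tau)\le C\sigma.
\tag{2.6}
$$
*Moreover, $\|\mathsf V_r\beta-\bar b\|_1\le C\sigma$ if $r\ge\kappa/\sigma$, and $\|\mathsf H_r\alpha-\bar a\|_1\le C\sigma$ if $r\ge\kappa^2/\sigma^2$.*

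*Proof.* We use that $\|\mathsf V_r\partial_3\psi\|_1$ and $\|\mathsf H_r\partial_i\psi\|_1$, $i=1,2$, are at most $2\|\psi\|_1/r$.

*Step 1: The component $\beta$.* By (2.1), $\mathsf V_r\beta$ equals $\mathsf V_r\partial_3v_3$ up to $C\kappa^2$ in $L^1$. By (2.2), $\|\nabla'\mathsf V_r\partial_3v_3\|_1\le C\kappa/r$. The Poincaré inequality in direction $e_1$ gives $\|v_3-\bar bx_3\|_1\le C\kappa$. Both claims on $\beta$ follow.

*Step 2: The component $\alpha$.* Up to $C\kappa^2$ in $L^1$, we have $\mathsf H_r\alpha=g_1+g_2$, where $g_1:=\mathsf H_r\partial_2v_1$ and $g_2:=\mathsf H_r\partial_1v_2$. Put $J_1:=\mathsf H_r\partial_2v_3$ and $J_2:=\mathsf H_r\partial_1v_3$.

If $\delta\ge\kappa^2/\sigma^2$, then $\|g_2\|_1\le C\sigma$ by (2.4), and $g_2$ may be discarded. Otherwise (2.4) gives $\|\partial_2v_2\|_1\le C\kappa^2/\sigma$. Each remaining $g_i$ therefore satisfies
$$
\|\partial_ig_i\|_1\le\frac{C\kappa^2}{\sigma r},\qquad\|\partial_3g_i+\partial_iJ_i\|_1\le\frac{C\tau}r,\qquad\|J_i\|_1\le C\kappa.
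$$
Estimate (2.5) with $\phi=\Theta=g_i$ and $l=r/\kappa$ yields $\operatorname{osc}_V(g_i,s)\le C(\kappa/\sigma+s\tau/r)$. This proves (2.6).

Finally, Poincaré's inequality gives $\|v_1-\bar ax_2\|_1\le C\kappa^2$. If $g_2$ was kept, it also gives $\|v_2\|_1\le C\kappa^2/\sigma$. These imply the last claim. ∎

On the finest scale there is no degenerate laminate to tilt, so $\tau$ should improve to $\kappa^2$. The next lemma confirms this. Its first step is a quantitative relative of Tartar's result [17] on products of positive parts of diagonal entries.

**Lemma 2.4 (The finest scale).** *Assume (S2) and $\bar z\in\bigcup_nZ^{(n)}$. If $rP\le\sigma$ and $s:=\sigma^2r/\kappa^2\le2\sigma$, then $\operatorname{osc}_V(\alpha,s)\le C\sigma$.*

*Proof.* If $\delta\le\kappa$, then $\tau\le2\kappa^2$, and the claim follows from (2.6) and $\|\alpha-\mathsf H_r\alpha\|_1\le2\sigma$. So let $\delta>\kappa$.

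Let $(a^0,b^0)$ and $(a^1,b^0)$ be the compatible pair, with $(a^0,b^0)$ the minimal well. Let $a^0+3\varrho$ be the second smallest first coordinate in $Z$. Subtract $a^0+2\varrho$ from $\alpha$ and $b^0$ from $\beta$, and subtract the corresponding linear functions from $v_1$ and $v_3$. We keep the names of these functions and of the coordinates.

Now the minimal well is $(-2\varrho,0)$, and all other wells have $a\ge\varrho$. The set $\{b=0\}\cup\{a\ge\varrho,\ b\ge0\}$ contains $Z$ and is invariant under $L_1$ and $L_2$. Hence it contains $\bar z$, and all values of $\chi$.

Choose a smooth nonincreasing $\Psi$ with $\Psi=1$ on $(-\infty,-\varrho]$ and $\Psi=0$ on $[0,\infty)$. Put $\Phi:=\Psi(\cdot+\varrho)$, so that $|\Phi'|\le C\Psi$. Write
$$
D_r\psi:=\frac{\psi(\cdot+re_2)-\psi}r,\qquad g:=D_rv_1,\qquad h:=D_rv_3.
$$

*Step 1: An interaction estimate.* We claim that
$$
\int\big(\beta+\beta(\cdot+re_2)\big)\Psi(g)\,dx\le C\kappa^2/\delta.
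\tag{2.7}
$$
For $0\le t\le r$, let $g_t:=(v_1(\cdot+te_2)-v_1)/r$ and $\mathcal I(t):=\int\partial_3v_3\,\Psi(g_t)\,dx$. The integrand vanishes far from $\Omega$, and $\mathcal I(0)=0$. We have $\partial_tg_t=\partial_2g_t+\partial_2v_1/r$, and $\Psi(g_t)$ is constant outside a ball. The null Lagrangian property of the Jacobian in $(x_2,x_3)$ therefore gives
$$
\mathcal I'(t)=\int\partial_2v_3\,\partial_3\big[\Psi(g_t)\big]\,dx+\frac1r\int\Psi'(g_t)\,\partial_3v_3\,\partial_2v_1\,dx.
$$
The first term is at most $C\kappa^2/r$ by (2.2).

In the second term, $\Psi'\le0$. Put $\mathsf e:=\partial_2v_1-\alpha$ and $\mathsf e':=\partial_3v_3-\beta$. Since $\beta\ge0$, and $\alpha\ge\varrho$ wherever $\beta>0$, the negative part of $\partial_3v_3\,\partial_2v_1$ is at most $C(\mathsf e^2+|\mathsf e'|+|\mathsf e'|^2)$. By Lemma 2.2, $\mathcal I'\le C\kappa^2/(\delta r)$. Together with (2.1), this bounds the first term in (2.7).

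The second term is bounded in the same way, using $g_t:=(v_1-v_1(\cdot-te_2))/r$ and a translation.

*Step 2: An approximate conservation law.* With $t_0:=1+\delta b^0$, estimate (2.1) reads
$$
\|\partial_3v_1+t_0\partial_1v_3+\delta\beta\,\partial_1v_3\|_1\le C\kappa^2.
$$
Apply $D_r$ and multiply by $\Phi'(g)$. By (2.7), (2.2) and the Cauchy–Schwarz inequality,
$$
\|\Phi'(g)(\partial_3g+t_0\partial_1h)\|_1\le\frac Cr\big(\kappa^2+\delta\cdot\kappa\delta^{-1/2}\cdot\kappa\big)\le\frac{C\kappa^2}r.
\tag{2.8}
$$
Choose $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(t)=t$ for $|t|\le1$. Set $\Theta:=\Phi(g)\zeta'(h)$ and $J:=t_0\Phi'(g)\zeta(h)$. Then
$$
\partial_3\Theta+\partial_1J=\zeta'(h)\Phi'(g)(\partial_3g+t_0\partial_1h)+\Phi(g)\zeta''(h)\,\partial_3h+t_0\Phi''(g)\zeta(h)\,\partial_1g.
$$
By (2.2), $\|h\|_2\le C\kappa$, so $|\{|h|\ge1\}|\le C\kappa^2$. Moreover $\partial_3h=D_r(\beta+\mathsf e')$ and $\|\partial_1g\|_1\le C\kappa^2/r$. With (2.8), we obtain
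$$
\|\partial_3\Theta+\partial_1J\|_1\le C\kappa^2/r,\qquad\|J\|_1\le C\kappa,\qquad\|\Theta-\Phi(g)\|_1\le C\kappa^2.
$$
Now (2.5), with $\phi=\Phi(g)$ and $l=r/\kappa$, gives $\operatorname{osc}_V(\Phi(g),s)\le C\sigma$. Since $\delta>\kappa$, (2.4) yields $\|g-\alpha\|_1\le C\kappa^{1/2}+rP\le C\sigma$. Thus $\operatorname{osc}_V(\Phi(\alpha),s)\le C\sigma$.

*Step 3: Conclusion.* The wells other than the minimal one have distinct second coordinates. They therefore lie on the graph $a=\varphi(b)$ of a Lipschitz function. In $\Omega$, the function $\Phi(\alpha)$ is the indicator of the minimal well. Hence, for some constant $c_1$,
$$
\psi:=\alpha-\varphi(\beta)=(a^0-a^1)\Phi(\alpha)+c_1\mathbf 1_{\mathbb R^3\setminus\Omega}.
$$
As $s\le2\sigma$, we get $\operatorname{osc}_V(\psi,s)\le C\sigma$. Put $r':=\sigma r/\kappa$ and decompose
$$
\alpha=\mathsf H_{r'}\alpha+(\psi-\mathsf H_{r'}\psi)+\big(\varphi(\beta)-\mathsf H_{r'}\varphi(\beta)\big).
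$$
The first term has vertical modulus at most $C\sigma$ at scale $s$, by (2.6) and $s\le2\sigma r'/\tau$. So does the second. The third has $L^1$ norm at most $C\sigma$, by (2.6) and $\|\beta-\mathsf V_r\beta\|_1\le\sigma$. ∎

## 3. Proof of the lower bounds

One statement covers both finite and infinite order.

**Proposition 3.1.** *Let $\ell\ge1$, let $f$ be an alternating sequence in $\{1,2\}$, and define $\mathcal P_\ell$ by (1.1). If $f(1)=2$, assume (S2) and $\bar z\in\bigcup_nZ^{(n)}$. Suppose that*
$$
\bar z\notin L_{f(\ell+1)}\cdots L_{f(2)}Z.
$$
*There is $c_0\in(0,\frac12)$, independent of $\ell$, with the following property. If $\sigma=c_0^\ell$, $0<\kappa\le\sigma^3$ and $E_{\rm el}(u,\chi)\le\kappa^{2p}$, then*
$$
|D\chi|(\Omega)+C\ge\sigma^{2\ell+1}\,\mathcal P_\ell(\kappa).
$$

*Proof.* We use the notation of Section 2. Define the length scales
$$
t_n:=\prod_{j=n}^{\ell}\frac{\mu_j}{\sigma^2}\quad(1\le n\le\ell),\qquad t_{\ell+1}:=\frac\kappa\sigma.
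$$
Since $\mu_j\le2\kappa$, all of them are at most $2\sigma$. The claim follows from $t_1P\ge\sigma$. Suppose to the contrary that $t_1P<\sigma$.

Let $\mathsf M_n:=\mathsf V_{t_n}$ if $f(n)=1$, and $\mathsf M_n:=\mathsf H_{t_n}$ if $f(n)=2$. Put
$$
\chi_n:=\mathsf M_n\cdots\mathsf M_1\chi,\qquad\Omega_n:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>2(t_1+\dots+t_n)\}.
$$
Each $\chi_n$ takes values in $\mathcal R$. For small $c_0$ we have $|\Omega_{\ell+1}|\ge|\Omega|/2$. Let $d_n$ be the functions of Lemma 2.1.

*Step 1: The finest scale.* We have $d_1(\chi)=0$ in $\Omega$ and $\|\chi_1-\chi\|_1\le2\sigma$. Hence $\int_{\Omega_1}d_1(\chi_1)\,dx\le C\sigma$.

*Step 2: Iteration.* Let $2\le n\le\ell+1$. Let $\pi$ be the component of $\chi_{n-1}$ that is constant along lines of type $f(n)$. It is an average of translates of $\mathsf H_{t_{n-1}}\alpha$ if $f(n)=1$, and of $\mathsf V_{t_{n-1}}\beta$ if $f(n)=2$. We claim that
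$$
\|\pi(\cdot+y)-\pi\|_1\le C\sigma\quad\text{for all translations $y$ occurring in }\mathsf M_n.
\tag{3.1}
$$
If $n=2\le\ell$ and $f(1)=2$, this follows from Lemma 2.4 with $r=t_1$. In all other cases it follows from (2.6), because $t_n\le\sigma t_{n-1}/\kappa$ when $f(n-1)=1$, and $t_n\le2\sigma t_{n-1}/\tau$ when $f(n-1)=2$.

Apply Jensen's inequality in the variable in which $d_n$ is convex, and use $d_n\le d_{n-1}$. This gives
$$
d_n(\chi_n(x))\le\mathsf M_n\big[d_{n-1}(\chi_{n-1})\big](x)+C\operatorname{avg}_y|\pi(x+y)-\mathsf M_n\pi(x)|.
$$
Integrating over $\Omega_n$ and using (3.1), we find
$$
\int_{\Omega_n}d_n(\chi_n)\,dx\le\int_{\Omega_{n-1}}d_{n-1}(\chi_{n-1})\,dx+C\sigma.
$$

*Step 3: The coarsest scale.* Of the two averages $\mathsf M_\ell$ and $\mathsf M_{\ell+1}$, one is vertical with scale at least $\kappa/\sigma$. The other is horizontal with scale at least $\kappa^2/\sigma^2$. By Lemma 2.3, $\|\chi_{\ell+1}-\bar z\|_1\le C\sigma$. Consequently
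$$
\tfrac12|\Omega|\,\lambda_0^\ell\le|\Omega_{\ell+1}|\,d_{\ell+1}(\bar z)\le C(\ell+2)\,c_0^\ell.
$$
If $c_0$ is small, this is false for every $\ell\ge1$. ∎

**Proof of the lower bound in Theorem 1.1 for $\delta>0$.** Under (S1) or (S2), $L_{f(2)}Z=Z$. The set in Proposition 3.1 is therefore $Z^{(\ell-1)}$, which does not contain $\bar z$.

Since $\mathcal P_\ell(\kappa)\ge c/\kappa$, there is $\kappa_*>0$ such that $E_{\rm el}\le\kappa^{2p}$ and $\kappa\le\kappa_*$ imply $|D\chi|(\Omega)\ge c\,\mathcal P_\ell(\kappa)$. In particular $E_{\rm el}>0$. If $E_{\rm el}\ge\kappa_*^{2p}$, the bound follows from $\mathcal E\le1$. Otherwise take $\kappa=E_{\rm el}^{1/(2p)}$ and use (1.2). ∎

**Proof of the lower bound in Theorem 1.2 for $\delta>0$.** Proposition 3.1 applies with $f(1)=1$ and every $\ell$. Take $\kappa=\sigma^3$. Then $\sigma^{2\ell+1}\mathcal P_\ell(\kappa)\ge\sigma(2\sigma)^{-\ell}$. Hence, for all large $\ell$,
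$$
E(\epsilon,\delta)\ge\min\{c_0^{6p\ell},\ \epsilon\,e^{c\ell^2}\}.
$$
Choose $\ell$ minimal among those large values with $c\ell^2\ge|\log\epsilon|$. ∎

## 4. Upper bounds

### 4.1. An auxiliary construction

All laminates will be derived from one scalar potential. Put $\gamma:=1/(4p)$ and $Q':=(0,1)^2$.

**Lemma 4.1 (Branching potential).** *Let $\lambda,\eta\in(0,1)$. There is $\phi=\phi(y,t)\in W^{2,\infty}(\mathbb R^2\times\mathbb R)$ which is 1-periodic in $t$ and vanishes, together with its gradient, if $t\in\mathbb Z$ or $y\notin Q'$. There is also a finite family of disjoint cells $B=\Sigma\times I\subset Q'\times(0,1)$, where $\Sigma$ is a square of side $l_B$ and $I$ is an interval of length $h_B=\omega_Bl_B$, with $1\le\omega_B\le C\eta^{-\gamma}$. They have the following properties, with $C$ independent of $\eta$.*

1. *Almost everywhere, $\lambda+\phi_{tt}\in[0,1]$, $|\nabla_y\phi_t|\le C\eta^{-\gamma}$ and $|\nabla_y^2\phi|\le C\eta^{-2\gamma}$.*
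2. *The cells cover $Q'\times(0,1)$ up to measure $C\eta$, and $\sum_B|B|(\omega_B^{2p}+h_B^{-1})\le C$.*
3. *Each cell is cut into pieces by at most $C$ ordered graphs $t=t(y)$ of slope at most $C\omega_B$. For each piece there are $\iota\in\{0,1\}$ and $g\in C^1(\Sigma;\mathbb R^2)$ such that, on the piece,*
$$
\lambda+\phi_{tt}=\iota,\qquad\nabla_y\phi_t=\iota\,g(y),\qquad|\nabla_y^2\phi|\le C\omega_B^2,
$$
*and $|g|+l_B|\nabla g|\le C\omega_B$ on $\Sigma$.*

*Proof.* For $c\in[\lambda/4,1/4]$, let $U_c\subset\mathbb R$ be the 1-periodic set whose part in $(0,1)$ consists of the two intervals of length $\lambda/2$ centred at $\frac12\pm c$. Let $\phi_0(t,c)$ solve
$$
\partial_t^2\phi_0=\mathbf 1_{U_c}-\lambda,\qquad\phi_0=\partial_t\phi_0=0\ \text{ at }t=0.
$$
The right-hand side has mean zero and is symmetric about $\frac12$, so $\phi_0$ is 1-periodic.

The derivative $\partial_c\partial_t\phi_0$ equals $1$ on the left interval, $-1$ on the right interval, and $0$ elsewhere. The function $\partial_c\phi_0$ is Lipschitz in both variables. Thus $\phi_0\in W^{2,\infty}$. Moreover $\phi_0(t,\frac14)=\frac14\phi_0(2t,\frac\lambda4)$.

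Fix a smooth nondecreasing $c(s)$ which equals $\lambda/4$ for $s\le\frac14$ and $1/4$ for $s\ge\frac34$. Set
$$
\hat\phi(t,s):=4^{-j}\phi_0\big(2^jt,c(s-j)\big)\qquad\text{for }j\le s\le j+1,\ j\in\mathbb N_0.
$$
The same formula is then valid for $s\in[j-\frac14,j+\frac54]$, $s\ge0$.

The function $\rho(y):=\big(\sum_{i=1}^2y_i^{-1}(1-y_i)^{-1}\big)^{-1}$ is comparable to $\operatorname{dist}(y,\partial Q')$, with $|\nabla\rho|+\rho|\nabla^2\rho|\le C$. Let $\zeta\colon\mathbb R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $y\in Q'$ define
$$
\phi(y,t):=\zeta(\rho(y)/\eta)\,\hat\phi(t,s(y)),\qquad s(y):=(1-\gamma)\log_2(1/\rho(y)).
$$
The local period is $2^{-j}\sim\rho^{1-\gamma}$. Hence $|\nabla_y\phi_t|\le C\rho^{-\gamma}$ and $|\nabla_y^2\phi|\le C\rho^{-2\gamma}$, which gives property 1.

Decompose $Q'$ into Whitney squares of side $l\sim\rho$, small enough that $s$ oscillates by at most $\frac14$ on each. Keep those on which $\rho\ge2\eta$. Above each of them, divide $(0,1)$ into intervals of length $h=1/\lfloor l^{\gamma-1}\rfloor$. Then $\omega_B\sim\rho^{-\gamma}$ and $h_B\sim\rho^{1-\gamma}$. Property 2 follows since $\rho^{-1/2}$ and $\rho^{\gamma-1}$ are integrable.

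On each cell a single index $j$ can be used. The graphs in property 3 are given by the endpoints of the intervals of $2^{-j}U_{c(s(y)-j)}$, and $g=\pm2^{-j}\nabla[c(s(y)-j)]$. ∎

The identity $\nabla_y\phi_t=\iota g$ will be essential: it places the leading error entirely in one of the two phases.

### 4.2. Dirichlet data of finite order

Fix $z_*\in Z$. Given a matrix $X$ and a bounded open set $D$, a *filling* of $D$ is a pair $(\Xi,\chi)$ consisting of a bi-Lipschitz homeomorphism $\Xi$ of $\mathbb R^3$ and a map $\chi\colon\mathbb R^3\to Z$, with $\Xi=\mathrm{id}$ and $\chi=z_*$ outside $D$. Its elastic and surface costs are
$$
\delta^{-p}\int_D\operatorname{dist}^p\big(X\nabla\Xi,SO(3)A(\chi)\big)\,dx\qquad\text{and}\qquad|D\chi|(\mathbb R^3).
$$
Note that $\Xi(D)=D$. Fillings of finitely many disjoint sets can be glued, and the surface cost is then subadditive. A dilation by $h$ multiplies the two costs by $h^3$ and $h^2$.

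We call $D$ *regular* if $|\{x\in D:\operatorname{dist}(x,\partial D)<s\}|\le C_0\min\{s,1\}$ for all $s>0$. Examples are $\Omega$, and the pieces of a unit cube cut by boundedly many uniformly Lipschitz graphs. Put $S_\Lambda:=\operatorname{diag}(\Lambda,\Lambda,1)$.

**Proposition 4.2.** *In the setting of Theorem 1.1, let $p\ge1$, $1\le n\le\ell$, $z\in Z^{(n)}$ and $\kappa\in(0,1]$, and let $D$ be regular. Assume the following.*

- *$\Lambda=1$ if $f(n)=1$ or $n=\ell$, and $\Lambda\ge1/\kappa$ otherwise.*
- *$X=A(z)+\delta\xi\,e_1\otimes e_3$, where $|\xi|\le\delta\kappa$ if $f(n)=1$ and $z\notin Z^{(n-1)}$, and $\xi=0$ otherwise.*

*Then $S_\Lambda D$ has a filling with $|\nabla\Xi-I|\le C\delta$, elastic cost at most $C\Lambda^2\kappa^{2p}$, and surface cost at most $C\Lambda^2\mathcal P_n(\kappa)$. The constant depends only on $Z,z,n,p,C_0$.*

The parameter $\xi$ is the shear absorbed by the mechanism of Section 1.4.

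*Proof.* We argue by induction on $n$. For $\kappa$ above a fixed $\kappa_0>0$, the trivial filling suffices. So we may assume that $\kappa$ is small.

Write $z=(1-\lambda)z^0+\lambda z^1$, with $z^0,z^1\in Z^{(n-1)}$ on a line of type $f(n)$ and $\lambda\in(0,1)$. If $z\in Z^{(n-1)}$, we take $z^0=z^1=z$. Otherwise, for $n\ge2$, the two points cannot both lie in $Z^{(n-2)}$, and we label them so that
$$
z^1\notin Z^{(n-2)}.
\tag{4.1}
$$
Let $\Delta$ be the difference of the varying coordinates of $z^1$ and $z^0$. Write $z=(a,b)$ and $x=(x',x_3)$, and let $A'$ be the upper left $2\times2$ block of $A(z)$. Define
$$
\theta:=-\frac{\xi}{\delta\Delta^2\lambda(1-\lambda)}\,A'^Te_1\in\mathbb R^2,\qquad Tx:=(x',\,x_3+\theta\cdot x'),
$$
with $\theta:=0$ if $\xi=0$. Then $|\theta|\le C\kappa$.

*Step 1: Reduction to a reference domain.* Let $Q:=(0,1)^3$ and $Q^*:=T^{-1}S_\Lambda Q$. At least one of $T$ and $S_\Lambda$ is the identity, so $S_\Lambda D=T^{-1}S_\Lambda D'$ with $D'$ regular.

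Consider the maximal dyadic cubes of side $2^{-i}\le1$ contained in $D'$. There are at most $C4^i$ of generation $i$. Those with $2^{-i}\ge\kappa^{2p}$ leave a volume of at most $C\kappa^{2p}$ uncovered.

Suppose that the claim holds for $Q^*$. Apply it on the images of the cubes of generation $i$, with $\kappa_i:=2^{\gamma i}\kappa\le1$ in place of $\kappa$, and use the trivial filling elsewhere. The assumptions on $\Lambda$ and $\xi$ persist, and $\mathcal P_n(\kappa_i)\le2^{-\gamma i}\mathcal P_n(\kappa)$. The two costs are at most
$$
C\Lambda^2\kappa^{2p}\sum_i2^{-i}2^{2p\gamma i}\qquad\text{and}\qquad C\Lambda^2\mathcal P_n(\kappa)\sum_i2^{-\gamma i}.
$$
Both series converge. It therefore suffices to fill $Q^*$.

For this we take $\phi$ from Lemma 4.1 with $\eta:=\kappa^{2p}$, and the period $w:=\Lambda/\lceil\Lambda/\mu_n\rceil\in[\mu_n/2,\mu_n]$. For each cell we put $\kappa_B:=C_1\omega_B\kappa$, with a large constant $C_1$. Since $\omega_B\le C\kappa^{-1/2}$, we have $\kappa_B\le1$ for small $\kappa$.

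*Step 2: The outer laminate for $f(n)=1$.* Here $z^\iota=(a,b_\iota)$ and $\Lambda=1$. Put $t_1:=1+\delta b_1$, and define
$$
\Gamma(x):=\frac\lambda2(x_3+\theta\cdot x')^2+\mathbf 1_{Q^*}(x)\,w^2\phi\Big(x',\frac{x_3+\theta\cdot x'}w\Big),
$$
$$
u(x):=A(z^0)x+\delta\Delta\big(-t_1A'^{-T}\nabla'\Gamma,\ \partial_3\Gamma\big).
$$
Since $1/w$ is an integer, $\Gamma\in W^{2,\infty}_{\rm loc}$ and $u$ is Lipschitz. On the set corresponding to a piece of a cell $B$, in any of the periods,
$$
\partial_3^2\Gamma=\iota,\qquad\nabla'\partial_3\Gamma=\iota(\theta+wg),\qquad|\nabla'^2\Gamma|\le C\kappa_B^2.
$$
For $\nu\in\mathbb R^2$, introduce the skew-symmetric matrix
$$
W_\nu:=\begin{pmatrix}0&-A'^{-T}\nu\\(A'^{-T}\nu)^T&0\end{pmatrix},\qquad\text{so that}\qquad
W_\nu A(z^1)=\begin{pmatrix}0&-t_1A'^{-T}\nu\\ \nu^T&0\end{pmatrix}.
$$
On the piece we obtain $\nabla u=(I+\delta\Delta\,\iota\,W_{\theta+wg})A(z^\iota)+O(\delta\kappa_B^2)$. This lies within $C\delta\kappa_B^2$ of $SO(3)A(z^\iota)$.

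Outside $Q^*$ we have $u(x)=X_\theta x$, where
$$
X_\theta=A(z)+\delta\Delta\lambda\begin{pmatrix}0&-t_1A'^{-T}\theta\\ \theta^T&0\end{pmatrix}+O(\delta\kappa^2).
$$
Since $t_1-(1+\delta b)=\delta\Delta(1-\lambda)$, the choice of $\theta$ gives
$$
X_\theta=(I+\delta\Delta\lambda W_\theta)A(z)+\delta\xi\,e_1\otimes e_3+O(\delta\kappa^2)=R_\theta X+O(\delta\kappa^2),
$$
with the rotation $R_\theta:=\exp(\delta\Delta\lambda W_\theta)$. Set $\Xi_0:=X_\theta^{-1}u$. On each piece $D_0$ we then have
$$
\operatorname{dist}(X\nabla\Xi_0,SO(3)X_{D_0})\le C\delta\kappa_B^2,
\tag{4.2}
$$
with $X_{D_0}:=A(z^\iota)$.

Up to a translation, $D_0=wh_B\,S_{\Lambda_B}D_0'$, where $\Lambda_B:=1/(w\omega_B)\ge1/\kappa_B$. The set $D_0'$ is regular with a uniform constant, by Lemma 4.1(3) and $\Lambda_B|\theta|\le C$. For $n\ge2$, the induction hypothesis therefore applies to $D_0'$, with $z^\iota$, $\kappa_B$ and $\Lambda_B$.

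*Step 3: The outer laminate for $f(n)=2$.* Here $z^\iota=(a_\iota,b)$, $X=A(z)$ and $Q^*=S_\Lambda Q$. Define
$$
\Xi_0(x):=x+\mathbf 1_{Q^*}(x)\,\delta\Delta\,w\,\phi_t\Big(\Big(\frac{x_1}\Lambda,x_3\Big),\frac{x_2}w\Big)e_1,\qquad u:=X\Xi_0.
$$
This map is Lipschitz because $\Lambda/w$ is an integer. On a piece,
$$
\nabla u=A(z^\iota)+\delta\Delta\,\iota\,w\;e_1\otimes\big(g_1/\Lambda,\ 0,\ g_2\big).
$$
In all cases $w/\Lambda\le2\kappa^2$, so the entry involving $g_1$ is $O(\delta\kappa_B^2)$.

In $Q^*$, a cell has side lengths $\Lambda l_B$, $wh_B$ and $l_B$, and $wh_B\le l_B$. Subdivide it into boxes with all sides comparable to $wh_B$, and let $D_0$ denote the intersection of such a box with a piece. The interfaces have slope at most $Cw\omega_B\le C$. Thus $D_0/(wh_B)$ is regular with a uniform constant.

If $w\le2\kappa^2$ or $\iota\Delta=0$, then (4.2) holds with $X_{D_0}:=A(z^\iota)$.

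Otherwise we have $\iota=1$, $1<n<\ell$ and $\delta>\kappa$, so that $w\le2\delta\kappa$. On $D_0$, the function $wg_2$ oscillates by at most $Cw^2\omega_B^2\le C\kappa_B^2$. Let $\xi_{D_0}$ be one of the values of $\Delta wg_2$ on $D_0$. Then (4.2) holds with
$$
X_{D_0}:=A(z^1)+\delta\,\xi_{D_0}\,e_1\otimes e_3,\qquad|\xi_{D_0}|\le C\delta\kappa\omega_B\le\delta\kappa_B.
$$
By (4.1), this matrix is admissible at level $n-1$. For $n\ge2$, the induction hypothesis therefore applies to $D_0/(wh_B)$ in all cases.

*Step 4: Composition.* In both steps, Lemma 4.1(1) shows that $\nabla u$ lies almost everywhere within $C\delta\kappa^{1/2}$ of the segment $[A(z^0),A(z^1)]$. For small $\kappa$, this neighbourhood is a convex set of uniformly invertible matrices with positive determinant. Hence $\Xi_0$ is bi-Lipschitz and orientation preserving, with $|\nabla\Xi_0-I|\le C\delta$. It is the identity outside $Q^*$.

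If $n\ge2$, fill each $D_0$ for the matrix $X_{D_0}$ by the induction hypothesis. If $n=1$, use the identity and $\chi=z^\iota$ on $D_0$, and set $\mathcal P_0:=1$. Glue these fillings to a pair $(\Xi_1,\chi)$, and put $\Xi:=\Xi_0\circ\Xi_1$.

Since $\Xi_1(D_0)=D_0$, the chain rule and (4.2) give, on $D_0$,
$$
\operatorname{dist}\big(X\nabla\Xi,SO(3)A(\chi)\big)\le\operatorname{dist}\big(X_{D_0}\nabla\Xi_1,SO(3)A(\chi)\big)+C\delta\kappa_B^2.
$$
The copies of a cell $B$ have total volume $\Lambda^2|B|$, and each has thickness $wh_B$. On the uncovered part, of volume at most $C\Lambda^2\kappa^{2p}$, the distance to the well is at most $C\delta$. By Lemma 4.1(2), the elastic cost is at most
$$
C\Lambda^2\Big(\kappa^{2p}+\sum_B|B|\,\kappa_B^{2p}\Big)\le C\Lambda^2\kappa^{2p}.
$$
The surface cost is at most
$$
C\Lambda^2\sum_B|B|\,\frac{\mathcal P_{n-1}(\kappa_B)}{wh_B}\le C\Lambda^2\,\frac{\mathcal P_{n-1}(\kappa)}{\mu_n}=C\Lambda^2\,\mathcal P_n(\kappa).\qquad∎
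$$

**Proof of the upper bound in Theorem 1.1 for $\delta>0$.** Apply Proposition 4.2 with $n=\ell$, $z=\bar z$, $\xi=0$ and $D=\Omega$, and put $u:=F\Xi$. Then optimize in $\kappa$ by (1.2). ∎

### 4.3. Dirichlet data of infinite order

Unbranched laminates suffice here, as in [5, 18].

**Proof of the upper bound in Theorem 1.2.** For each $z\in Y\setminus Z$, fix a horizontal or vertical splitting $z=(1-\lambda)z^0+\lambda z^1$ in $Y$. These splittings define a random walk on $Y$ which stops in $Z$.

By strict convexity, one of the two successors of $z$ has larger norm than $z$. So the walk stops within $\#Y$ steps with probability bounded below. The probability $\pi_n(z)$ of not having stopped after $n$ steps is therefore at most $Ce^{-cn}$.

Let $r\in(0,1)$. For $z\in Y$ and $n\ge0$, we construct $v$ and $\chi$ on $Q$, with $v=M(z)x$ on $\partial Q$ and $\chi=z_*$ outside $Q$, such that
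$$
|\nabla v|\le C,\qquad\int_Q|\nabla v-M(\chi)|^p\,dx\le C(\pi_n(z)+nr),\qquad|D\chi|(\mathbb R^3)\le Cr^{-2n}.
$$
If $n=0$ or $z\in Z$, take $v=M(z)x$ and a constant $\chi$ in $Q$, equal to $z$ if $z\in Z$.

Otherwise, take a simple laminate of $M(z^0)$ and $M(z^1)$ with period $r$, cut off within distance $r$ of $\partial Q$. Up to volume $Cr$, the unmodified layers are covered by disjoint cubes of side $r^2$. Insert the rescaled constructions of level $n-1$ in these cubes, and put $\chi=z_*$ elsewhere. The three bounds follow by induction, with constants independent of $n$.

Finally, cover $\Omega$ up to volume $Cr$ by disjoint cubes of side $r$, insert the construction for $\bar z$, and put $u=x+\delta v$. With $r=e^{-n}$ we obtain, for all $\delta\in[0,1]$,
$$
E(\epsilon,\delta)\le Ce^{-cn}+C\epsilon\,e^{2n^2+n}.
$$
Choose $n=\lceil\frac12|\log\epsilon|^{1/2}\rceil$. ∎

## Appendix A. Proofs of auxiliary results

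### A.1. The linearized theory

Uniformly for $N$ in bounded sets and $z\in Z$,
$$
\delta^{-1}\operatorname{dist}\big(I+\delta N,SO(3)A(z)\big)=|\operatorname{sym}(N-M(z))|+O(\delta).
\tag{A.1}
$$
Fix $\chi$ and $v\in M(\bar z)x+C_c^\infty(\Omega;\mathbb R^3)$. By (A.1), the energy of $(x+\delta v,\chi)$ converges to the linearized energy of $(v,\chi)$ as $\delta\to0$. By density, $E(\epsilon,0)\ge\limsup_{\delta\to0}E(\epsilon,\delta)$. For $p\ge2$ our lower bounds are uniform in $\delta$, so they hold for $\delta=0$.

Conversely, the deformations of Section 4.2 satisfy $|\nabla u-I|\le C\delta$. Use $v=(u-x)/\delta$ as a competitor, apply (A.1), and let $\delta\to0$ at fixed $\kappa$. This gives $E(\epsilon,0)\le C(\kappa^{2p}+\epsilon\kappa^{-m})$ for every $\kappa\in(0,1]$. The proofs of Theorems 1.1 and 1.2 are complete.

### A.2. Staircases of every order

Let $f$ be alternating. Put $\nu_n:=(0,1)$ if $f(n)=1$, and $\nu_n:=(1,0)$ if $f(n)=2$. Define
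$$
y_0=z_0:=0,\qquad y_n:=y_{n-1}+2\nu_n,\qquad z_n:=y_{n-1}+3\nu_n,\qquad Z:=\{z_0,\dots,z_\ell\}.
$$
The only compatible pair is $\{z_0,z_1\}$, so (S1) or (S2) holds. We claim that $y_\ell$ has order $\ell$.

Since $y_n=\frac13y_{n-1}+\frac23z_n$, we have $y_\ell\in Z^{(\ell)}$. Let $\mathcal B_n$ be the smallest axis-parallel rectangle containing $z_0,\dots,z_n$. For $j\ge n+2$, the coordinate of $z_j$ perpendicular to $\nu_{n+1}$ exceeds that of every point of $\mathcal B_n$, and it is shared by no other well. Induction therefore gives
$$
Z^{(n)}\subset\mathcal B_n\cup\{z_{n+1},\dots,z_\ell\}.
$$
As $y_\ell\notin\mathcal B_{\ell-1}\cup\{z_\ell\}$, the claim follows. The four-well example of Section 1.2 is the case $\ell=3$, $f(1)=1$.
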